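\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hkm}{\textsc{Harmonic $k$-median}\xspace}
\newcommand{\km}{\textsc{$k$-median}\xspace}
\newcommand{\pav}{\textsc{Proportional Approval Voting}\xspace}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\E}{\mathbb{E}}

\title{Proportional Approval Voting, Harmonic $k$-median,\\ and Counting Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \hkm one opens $k$ facilities, and each client pays the cost of her cheapest open facility, half the cost of the second cheapest, a third of the next, and so on. With 0/1 costs this is the minimization version of Proportional Approval Voting. Byrka, Skowron and Sornat gave a randomized $2.3589$-approximation algorithm that does not need the triangle inequality. Their proof rests on dependent rounding, negative association, concentration bounds and a numerical computation.

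We give an elementary proof of about one page. The algorithm repeatedly makes the best swap of an open facility for a closed one, and the analysis counts the swaps that help a client and those that harm her. The conclusion is also stronger: the algorithm is deterministic and has ratio $3/2+\epsilon$. A few more lines yield a polynomial-time approximation scheme.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of Byrka, Skowron and Sornat~\cite{BSS18}, which concerns a problem shared by facility location and multiwinner elections. We define the problem first, and then turn to its background in the two areas.

Let $\Fcal$ be a set of $m$ facilities and $\Dcal$ a set of $n$ clients. Client $j$ has a rational cost $c_{i,j}\ge 0$ for facility $i$; nothing else is assumed about these numbers. For a set $C$ of $k$ facilities, let $c^{\rightarrow}_1(C,j)\le\dots\le c^{\rightarrow}_k(C,j)$ be the costs of $j$ for the members of $C$, in sorted order. Put
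\[
 w(C,j)=\sum_{\ell=1}^k \frac{c^{\rightarrow}_\ell(C,j)}{\ell}
 \qquad\text{and}\qquad
 w(C)=\sum_{j\in\Dcal}w(C,j).
\]

\begin{definition}[\hkm]
Given $\Fcal$, $\Dcal$, the costs, and an integer $1\le k\le m$, find a set $C\subseteq\Fcal$ of size $k$ for which $w(C)$ is smallest. This smallest value is denoted by $\OPT$.
\end{definition}

We write $H_t=1+\frac12+\dots+\frac1t$, with $H_0=0$. A \emph{swap} replaces $C$ by $C-a+b=(C\setminus\{a\})\cup\{b\}$, where $a\in C$ and $b\notin C$.

\subsection{Motivation}

\subsubsection*{Multiwinner Elections}

Think of facilities as candidates and of clients as voters, with cost $0$ for an approved candidate and cost $1$ for any other. A voter who approves $t$ members of the committee then pays $H_k-H_t$. The optimal committees are the winners under Thiele's \pav (PAV)~\cite{Thiele}, a rule with strong proportionality properties~\cite{ABC17}.

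Most work on approximating PAV concerns maximizing the \emph{score}, which is $nH_k-w(C)$. Dudycz et al.~\cite{DMMS20} showed that the best achievable ratio for the score is about $0.796$ unless $\mathsf{P}=\mathsf{NP}$; see also Barman et al.~\cite{BFF21}. Aziz et al.~\cite{AEH18} used local search with swaps to find proportional committees in polynomial time. Peters, Vaish and Yadav~\cite{PVY26} proved that local optima have at least $2/3$ of the optimal score, and that this is tight. Such guarantees do not give an approximation ratio for the cost, since $\OPT$ may be an arbitrarily small fraction of $nH_k$.

\subsubsection*{\hkm as a Variant of \km}

In \km a client pays only for her cheapest open facility. For metric costs, local search with swaps gives a constant ratio~\cite{AGK04}. For general costs no finite ratio is achievable unless $\mathsf{P}=\mathsf{NP}$, because deciding whether the optimum is zero is the \textsc{Set Cover} problem.

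Byrka et al.~\cite{BSS18} discovered that harmonic weights remove this obstacle. Their main theorem states that \hkm has a randomized polynomial-time algorithm with expected cost at most $2.3589\cdot\OPT$. They solve a linear program and apply dependent rounding~\cite{Sri01} along a fixed tournament tree. The analysis cuts facilities into equal pieces, establishes a negative association property of the pieces, and deduces a conditional Chernoff bound. The resulting ratio is evaluated numerically in $88$ cases and bounded by Stirling's formula in the others. We know of no other proof of their theorem.

\subsection{Our Results and Techniques}

We show that $O(k\log(k/\epsilon))$ best swaps, made from a simple starting set, give a $(3/2+\epsilon)$-approximation (Theorem~\ref{thm:main}). Already $\epsilon=1/2$ implies the theorem of Byrka et al. The whole proof is in Section~\ref{sec:main}, and it uses no outside results.

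The idea is as follows. It is enough to consider a single voter, who approves $t$ members of the current set and $u$ members of an optimal one. Add up the effects of all swaps between the two sets. A helpful swap saves her $\frac1{t+1}$ and a harmful one costs her $\frac1t$. If these amounts were equal, concavity of the harmonic numbers would make every local optimum a global one. They differ by only $\frac{1}{t(t+1)}$, and harmful swaps are few: each needs one of the $t$ approved current facilities and one of the $k-u$ disapproved optimal facilities. This lets us charge the error to half of her cost in the optimal set.

Several ingredients are known. Swap-based local search for PAV is due to Aziz et al.~\cite{AEH18}. The sum over all swaps between two sets, evaluated by counting helpful and harmful swaps, appears in Peters' proof that locally optimal PAV committees are in the core for $k\le7$~\cite{Pet25}. That proof and the $2/3$ bound of~\cite{PVY26} are the earlier work closest to our method. Splitting costs by thresholds is standard, and so is deriving geometric convergence from a swap inequality. What we add is the comparison of the swap sum with the optimal \emph{cost} (Lemma~\ref{lem:swap}).

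We also record two by-products, neither of which is needed for the main theorem. Section~\ref{sec:ptas} gives an approximation scheme. Appendix~\ref{app:lp} recovers an additional feature of the analysis in~\cite{BSS18}, namely a bound for each individual client in terms of the linear program.

\section{\hkm and \pav:\\ a $(3/2+\epsilon)$-approximation Algorithm}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, \hkm has a deterministic $(3/2+\epsilon)$-approximation algorithm whose running time is polynomial in the input size and in $\log(1/\epsilon)$.
\end{theorem}

\begin{corollary}
The same holds for the minimization version of \pav.
\end{corollary}

The algorithm has two steps.
\begin{enumerate}
\item Let $C_0$ consist of the $k$ facilities $i$ with the smallest totals $\sum_{j\in\Dcal}c_{i,j}$.
\item Let $T=\lceil k\ln(k/\epsilon)\rceil$. For $r=1,\dots,T$, let $C_r$ minimize $w$ among $C_{r-1}$ and all sets obtained from $C_{r-1}$ by one swap. Return $C_T$.
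\end{enumerate}
Ties are broken arbitrarily. Each round evaluates $w$ on at most $km$ sets, so the running time is as claimed. We do not wait for an exact local optimum; sequences of improving swaps can be superpolynomially long~\cite{KE24}.

\subsection{Analysis of the Algorithm}

Fix two different sets $C$ and $O$ of $k$ facilities, and let $d=|C\setminus O|=|O\setminus C|$. For a function $f$ on sets of size $k$, define
\[
 \gain(f)=\frac1d\sum_{a\in C\setminus O}\ \sum_{b\in O\setminus C}\big(f(C)-f(C-a+b)\big).
\]

\begin{lemma}\label{lem:swap}
$\gain(w)\ge w(C)-\frac32\,w(O)$.
\end{lemma}

\begin{proof}
\emph{Reduction to one voter.} For $A\subseteq\Fcal$ and a set $S$ of size $k$, let $h_A(S)=H_k-H_{|A\cap S|}$. This is the cost of a voter who approves exactly the facilities in $A$. Let $A_j(\theta)=\{i\in\Fcal: c_{i,j}\le\theta\}$. We have $c^{\rightarrow}_\ell(S,j)>\theta$ if and only if $\ell>|A_j(\theta)\cap S|$, so
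\begin{equation}\label{eq:threshold}
 w(S,j)=\int_0^\infty\sum_{\ell\,:\,c^{\rightarrow}_\ell(S,j)>\theta}\frac1\ell\;\mathrm{d}\theta
 =\int_0^\infty h_{A_j(\theta)}(S)\,\mathrm{d}\theta .
\end{equation}
Thus $w$ is a nonnegative linear combination of the functions $h_A$. Both sides of the lemma are linear in $w$, so it suffices to prove it with one function $h_A$ in place of $w$.

\smallskip
\emph{Counting the swaps.} Let $t=|A\cap C|$ and $u=|A\cap O|$. Let $p$ be the number of approved facilities in $C\setminus O$, and $q$ the number of disapproved facilities in $O\setminus C$. Let $p'$ and $q'$ be the numbers of approved and disapproved facilities in $C\cap O$. Then
\begin{equation}\label{eq:counts}
 t=p+p',\qquad k-u=q+q',\qquad k=d+p'+q',\qquad p,q\le d,
\end{equation}
and in particular $d-p-q=u-t$. Exactly $pq$ of the swaps trade an approved facility for a disapproved one, and each of these raises $h_A$ by $\frac1t$. Exactly $(d-p)(d-q)=d(u-t)+pq$ swaps do the reverse, and each of these lowers $h_A$ by $\frac1{t+1}$. The other swaps have no effect. Hence
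\begin{equation}\label{eq:gain}
 \gain(h_A)=\frac{u-t}{t+1}-R,\qquad\text{where}\quad R=\frac{pq}{d\,t(t+1)}.
\end{equation}
If $t=0$, then $p=0$ and \eqref{eq:gain} holds with $R=0$.

\smallskip
\emph{Bounding the two terms.} The increments $H_\ell-H_{\ell-1}=\frac1\ell$ are at most $\frac1{t+1}$ for $\ell>t$, and at least $\frac1{t+1}$ for $\ell\le t$. So, whether $u\ge t$ or $u<t$,
\begin{equation}\label{eq:concave}
 \frac{u-t}{t+1}\ \ge\ H_u-H_t\ =\ h_A(C)-h_A(O).
\end{equation}
It remains to show that $R\le\frac12h_A(O)$, and we may assume $t\ge1$. By~\eqref{eq:counts},
\[
 k\,pq=(d+p'+q')\,pq\ \le\ d\,(pq+p'q+pq')\ \le\ d\,(p+p')(q+q')=d\,t\,(k-u).
\]
Therefore
\begin{equation}\label{eq:error}
 R\ \le\ \frac{k-u}{k(t+1)}\ \le\ \frac{k-u}{2k}.
\end{equation}
This is at most $\frac12h_A(O)$, because $h_A(O)=H_k-H_u$ is a sum of $k-u$ terms, each at least $\frac1k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
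Let $O$ be an optimal set. The harmonic weights lie between $\frac1k$ and $1$, so the choice of $C_0$ gives
\[
 w(C_0)\ \le\ \sum_{i\in C_0}\sum_{j\in\Dcal}c_{i,j}\ \le\ \sum_{i\in O}\sum_{j\in\Dcal}c_{i,j}\ \le\ k\cdot\OPT .
\]
Let $g_r=w(C_r)-\frac32\OPT$. This sequence is non-increasing, so we are done unless all its terms are positive. In that case $C_r\ne O$, and Lemma~\ref{lem:swap} says that the savings of $d^2$ swaps available at $C_r$ add up to at least $d\,g_r$. The best swap therefore saves at least $g_r/d\ge g_r/k$. It follows that
\[
 g_T\ \le\ (1-1/k)^T g_0\ \le\ e^{-T/k}\cdot k\cdot\OPT\ \le\ \epsilon\cdot\OPT. \qedhere
\]
\end{proof}

\section{\hkm with Large $k$: an Approximation Scheme}\label{sec:ptas}

Estimating the two terms of~\eqref{eq:gain} together shows that the constant $3/2$ can be replaced by one that tends to $1$ as $k$ grows.

\begin{theorem}\label{thm:ptas}
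For every fixed $\epsilon\in(0,1)$, \hkm has a deterministic polynomial-time $(1+\epsilon)$-approximation algorithm.
\end{theorem}

\begin{lemma}\label{lem:largek}
For $k\ge2$, Lemma~\ref{lem:swap} holds with $\alpha_k=1+\frac1{H_k-1}$ in place of $\frac32$.
\end{lemma}

\begin{proof}
Again it suffices to consider $h_A$, and we keep the same notation. If $t=0$, then $R=0$. If $u=0$ and $t\ge1$, then \eqref{eq:gain} and the first inequality in~\eqref{eq:error} give $\gain(h_A)\ge-1\ge-H_t$. In both cases $\gain(h_A)\ge H_u-H_t=h_A(C)-h_A(O)$, which is enough.

Now let $t,u\ge1$ and $\lambda=(k-u)/k$. We use \eqref{eq:gain} and \eqref{eq:error}, and then the inequality in~\eqref{eq:concave} for both $u$ and $u-1$:
\begin{align*}
 \gain(h_A)\ \ge\ \frac{u-t-\lambda}{t+1}
 &=(1-\lambda)\,\frac{u-t}{t+1}+\lambda\,\frac{u-1-t}{t+1}\\
 &\ge(1-\lambda)H_u+\lambda H_{u-1}-H_t
 \ =\ h_A(C)-h_A(O)-\Big(\frac1u-\frac1k\Big).
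\end{align*}
We need $\frac1u-\frac1k\le h_A(O)/(H_k-1)$. For $u=k$ both sides vanish. For $u<k$ the quotient
\[
 \frac{\frac1u-\frac1k}{h_A(O)}=\frac{\sum_{\ell=u+1}^k\frac1\ell\cdot\frac1{\ell-1}}{\sum_{\ell=u+1}^k\frac1\ell}
\]
is a weighted mean of $\frac1u,\dots,\frac1{k-1}$. Decreasing $u$ by one brings in a number larger than all of these. So the quotient is largest at $u=1$, where it equals $(1-\frac1k)/(H_k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
If $H_k\ge1+2/\epsilon$, run the algorithm of Section~\ref{sec:main} with parameter $\epsilon/2$. With Lemma~\ref{lem:largek} in place of Lemma~\ref{lem:swap}, the proof of Theorem~\ref{thm:main} gives the ratio $\alpha_k+\epsilon/2\le1+\epsilon$. Otherwise $k<e^{H_k}<e^{1+2/\epsilon}$ is bounded by a constant, and we try all $\binom mk$ sets.
\end{proof}

\section{Concluding Remarks and Open Questions}

Besides monotonicity, Section~\ref{sec:main} uses two features of the harmonic weights: the weights in positions $t$ and $t+1$ differ by at most $\frac1{2t}$, and no weight is below $\frac1k$. The second feature is the one that \km lacks.

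Byrka et al.~\cite{BSS18} asked whether their algorithm can be derandomized. Theorem~\ref{thm:main} supplies a deterministic guarantee, though by a different algorithm. Their question about non-metric costs with geometric weights $1,\rho,\rho^2,\dots$ for $1/e<\rho<1$ is not addressed by our argument, because the last of those weights is exponentially small. Finally, the exponent of $m$ in Theorem~\ref{thm:ptas} is exponential in $1/\epsilon$, and we leave open whether this is necessary.

\begin{thebibliography}{99}

\bibitem{AGK04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
Local search heuristics for $k$-median and facility location problems.
\emph{SIAM Journal on Computing}, 33(3):544--562, 2004.

\bibitem{ABC17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

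\bibitem{AEH18}
H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez, and P.~Skowron.
On the complexity of extended and proportional justified representation.
In \emph{AAAI}, 2018.

\bibitem{BFF21}
S.~Barman, O.~Fawzi, and P.~Ferm\'e.
Tight approximation guarantees for concave coverage problems.
In \emph{STACS}, 2021. arXiv:2010.00970.

\bibitem{BSS18}
J.~Byrka, P.~Skowron, and K.~Sornat.
Proportional approval voting, harmonic $k$-median, and negative association.
In \emph{ICALP}, 2018. arXiv:1704.02183.

\bibitem{DMMS20}
S.~Dudycz, P.~Manurangsi, J.~Marcinkowski, and K.~Sornat.
Tight approximation for proportional approval voting.
In \emph{IJCAI}, 2020.

\bibitem{KE24}
S.~Kraiczy and E.~Elkind.
A lower bound for local search proportional approval voting.
In \emph{ESA}, 2024. arXiv:2408.02300.

\bibitem{Pet25}
D.~Peters.
The core of approval-based committee elections with few seats.
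In \emph{IJCAI}, 2025. arXiv:2501.18304.

\bibitem{PVY26}
D.~Peters, R.~Vaish, and J.~Yadav.
Finding representative and approximately efficient committees.
arXiv:2609.07554, 2026.

\bibitem{Sri01}
A.~Srinivasan.
Distributions on level-sets with applications to approximation algorithms.
In \emph{FOCS}, 2001.

\bibitem{Thiele}
T.~N. Thiele.
Om flerfoldsvalg.
\emph{Oversigt over det Kongelige Danske Videnskabernes Selskabs Forhandlinger}, pages 415--441, 1895.

\end{thebibliography}

\appendix

\section{Guarantees for Individual Clients}\label{app:lp}

The linear program of~\cite{BSS18} has variables $y_i,x^\ell_{i,j}\in[0,1]$ and constraints
\[
 \sum_{i\in\Fcal}y_i=k,\qquad
 \sum_{\ell=1}^k x^\ell_{i,j}\le y_i\quad\text{for all }i,j,\qquad
 \sum_{i\in\Fcal}x^\ell_{i,j}\ge1\quad\text{for all }j,\ell.
\]
It minimizes $\sum_j\LP_j$, where $\LP_j=\sum_{i,\ell}c_{i,j}\,x^\ell_{i,j}/\ell$. The analysis in~\cite{BSS18} bounds the expected cost of every client $j$ by $2.3589\cdot\LP_j$. Our count gives a statement of this kind too, once the swaps are made at random.

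\begin{theorem}
Given a feasible rational solution $(x,y)$ and $\epsilon\in(0,1)$, one can sample, using $\lceil k\ln(mk/\epsilon)\rceil$ rounds of at most one swap each, a set $C$ of size $k$ such that $\E[w(C,j)]\le(3/2+\epsilon)\,\LP_j$ for every client $j$.
\end{theorem}

\begin{proof}
Fix a client $j$. The constraints give $k\le\sum_{i,\ell}x^\ell_{i,j}\le k$, so both displayed families of inequalities are tight. Write $y(S)=\sum_{i\in S}y_i$.

Start with the set $C_0$ of the $k$ facilities with the largest $y_i$. The $k-1$ largest values sum to at most $k-1$, so the $k$-th largest is at least $1/m$. Hence
\[
 w(C_0,j)\ \le\ m\sum_{i\in\Fcal}y_i\,c_{i,j}\ \le\ mk\cdot\LP_j .
\]
In a round with current set $C$, let $d=\sum_{a\in C}(1-y_a)=y(\Fcal\setminus C)$. If $d>0$, move to $C-a+b$ with probability $(1-y_a)y_b/(kd)$, for each $a\in C$ and $b\notin C$. These probabilities sum to $d/k\le1$. With the remaining probability, or if $d=0$, keep $C$. We claim that the new set $C'$ satisfies
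\begin{equation}\label{eq:drift}
 k\cdot\E\big[w(C,j)-w(C',j)\,\big|\,C\big]\ \ge\ w(C,j)-\tfrac32\LP_j .
\end{equation}
By induction, \eqref{eq:drift} implies that after $T$ rounds the expected cost of $j$ is at most $\frac32\LP_j+(1-1/k)^T\,mk\cdot\LP_j$, which proves the theorem.

To prove~\eqref{eq:drift}, fix $C$ and a set $A\subseteq\Fcal$. Put
\[
 z_\ell=\sum_{i\in A}x^\ell_{i,j}\in[0,1],\qquad
 L_A=\sum_{\ell=1}^k\frac{1-z_\ell}{\ell},\qquad
 t=|A\cap C|,\qquad u=y(A)=\sum_{\ell=1}^k z_\ell .
\]
We have $\LP_j=\int_0^\infty L_{A_j(\theta)}\,\mathrm{d}\theta$. So by~\eqref{eq:threshold} it suffices to prove~\eqref{eq:drift} with $h_A$ in place of $w(\cdot,j)$ and $L_A$ in place of $\LP_j$. Note that $L_A\ge(k-u)/k$, and that
\begin{equation}\label{eq:fracconcave}
 h_A(C)-L_A=\sum_{\ell>t}\frac{z_\ell}{\ell}-\sum_{\ell\le t}\frac{1-z_\ell}{\ell}\ \le\ \frac{u-t}{t+1}.
\end{equation}
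If $d=0$, then $y$ is the indicator vector of $C$. So $u=t$ and $h_A(C)\le L_A$, which is enough. If $d>0$, the nonnegative numbers
\[
 p=\sum_{a\in C\cap A}(1-y_a),\qquad q=y\big(\Fcal\setminus(C\cup A)\big),\qquad
 p'=y(C\cap A),\qquad q'=y(C\setminus A)
\]
satisfy~\eqref{eq:counts}. The round raises $h_A$ with probability $pq/(kd)$ and lowers it with probability $(d-p)(d-q)/(kd)$. The computations behind \eqref{eq:gain} and \eqref{eq:error} therefore apply unchanged, and give
\[
 k\cdot\E\big[h_A(C)-h_A(C')\big]\ \ge\ \frac{u-t}{t+1}-\frac{k-u}{2k}
 \ \stackrel{\eqref{eq:fracconcave}}{\ge}\ h_A(C)-\tfrac32L_A. \qedhere
\]
\end{proof}

\end{document}
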